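\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\F}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\wa}[1]{\langle w,#1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{A short proof that logarithms of positive rational\\
numbers have irrationality exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
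We give a short proof of the theorem of Liu, Jiang and Zhang that
$\mu(\log r)=2$ for every positive rational $r\ne1$. One auxiliary
polynomial, obtained from the box principle, takes the place of their
interpolation determinant. A zero estimate takes the place of their
interpolation theorem. It follows from the chain rule along a formal arc
and from counting linear equations. The argument uses no intersection
multiplicities, B\'ezout inequality, blow-up, positivity of line bundles,
or cohomology.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The irrationality exponent $\mu(x)$ of an irrational real number $x$ is the
supremum of the $\nu>0$ for which $|x-p/q|<q^{-\nu}$ has infinitely many
solutions $(p,q)\in\Z\times\Z_{>0}$. It is at least $2$ by Dirichlet's
theorem, and in 1955 Roth \cite{roth} showed that it equals $2$ when $x$ is
algebraic. For logarithms, the approximations constructed by Mahler in 1953
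\cite{mahler} and Baker in 1964 \cite{baker} led to a long series of finite
upper bounds, such as Marcovecchio's $\mu(\log2)<3.575$ in 2009
\cite{marcovecchio}.

In September 2026, OpenAI \cite{openai} proved $\mu(\pi)=2$ by placing many
approximations of widely separated sizes in one interpolation determinant.
Liu, Jiang and Zhang adapted this method to obtain the following result
\cite[Theorem 1]{ljz}.

\begin{theorem}[Liu--Jiang--Zhang]\label{thm:main}
Let $r\ne1$ be a positive rational number and let $\nu>2$ be real. There is
an integer $q_*(r,\nu)\geq1$ such that
\[
 \left|\log r-\frac pq\right|>q^{-\nu}
\]
for all integers $p$ and $q\geq q_*(r,\nu)$. In particular, $\log r$ is
irrational and $\mu(\log r)=2$.
\end{theorem}

The method has since been extended to algebraic arguments and several
logarithms \cite{chud,chudchud}, and to a Ridout theorem for $\pi$
\cite{yu}. These papers keep the determinant, and with it an interpolation
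theorem asserting that all jets in a prescribed range are attained by
polynomials. In \cite{openai,ljz}, that theorem rests on a B\'ezout bound
for local intersection lengths, an inequality for all curves, ampleness on a
blow-up, and Serre vanishing. We know of no earlier proof of
Theorem~\ref{thm:main} that avoids such an interpolation theorem.

Here we prove Theorem~\ref{thm:main} without one. We only need to know that
a nonzero polynomial cannot vanish too much, and this has a direct proof.

The setting is taken from \cite{openai,ljz}. We owe to these papers the
curve $(e^z,z,\ldots,z)$, the centres, the separated weights, the truncated
logarithms, the numerical condition responsible for the exponent $2$, and
the use of the fact that $dY/Y$ is not exact. Absorbing a least common
multiple into each denominator, as we do in \eqref{eq:Q}, also appears in
\cite{chudchud}. The auxiliary polynomial is an instance of Waldschmidt's
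construction \cite{wald81}, \cite[Section 3.2]{waldsurvey}. Our zero
estimate is of the type of Dyson's lemma \cite{dyson,ev}, and the idea of
examining the common zeros of low-order derivatives is familiar from
\cite{philippon,faltings,nakamaye}. What we add is the elementary proof in
Section~\ref{sec:zero}, and the observation that this estimate suffices.
No result of the papers just cited is used.

\paragraph{Proof outline.}
Suppose that the inequality of Theorem~\ref{thm:main} fails for arbitrarily
large $q$.
\begin{enumerate}
\item \textit{Select the approximations.} We fix integers $m,K$, and then
exceptional fractions $p_1/q_1,\ldots,p_m/q_m$ with rapidly increasing
denominators.
\item \textit{Construct a small polynomial.} The box principle gives a
nonzero $P(Y,X_1,\ldots,X_m)$ that is small near a piece of the curve
$(e^z,z,\ldots,z)$.
\item \textit{Turn smallness into vanishing.} The $K$ rational points
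$(r^j,jp_1/q_1,\ldots,jp_m/q_m)$ lie close to this curve. Integrality
forces $P$ to vanish at them to high order.
\item \textit{Apply the zero estimate.} From the derivatives of $P$ we
produce a nonzero polynomial in $Y$ alone with more zeros than its degree.
\end{enumerate}

\paragraph{Organization.}
Part~\ref{part:zero} proves the zero estimate, Part~\ref{part:main} deduces
Theorem~\ref{thm:main}, and Part~\ref{part:consequences} records a corollary
and the limits of the argument. Besides basic algebra, Cauchy's inequality
and Dirichlet's theorem, we use three classical facts. In the last two, the
ground field is algebraically closed.
\begin{enumerate}
\item[(F1)] $\lcm(1,\ldots,n)\leq3^n$ \cite{hanson}.
\item[(F2)] The projection $\mathbb P^m\times\mathbb A^N\to\mathbb A^N$
takes Zariski closed sets to closed sets
\cite[Chapter I, Section 5.2]{shafarevich}.
\item[(F3)] Any two distinct points of an irreducible variety lie on an
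irreducible curve in that variety \cite[Section 6]{mumford}.
\end{enumerate}

\part{The zero estimate}\label{part:zero}
\section{Vanishing at centres with separated weights}\label{sec:zero}
\paragraph{Notation.}
Fix $m\geq1$ and positive real weights $w_0,\ldots,w_m$. For
$\alpha\in\N^m$ put $\wa\alpha=\sum_{i=1}^mw_i\alpha_i$. For
$F\in\C[Y,X_1,\ldots,X_m]$, let $\deg_wF$ be the largest value of
$\wa\alpha$ among the monomials $Y^hX^\alpha$ of $F$.

A \emph{centre} is a point $\ba=(y,a_1,\ldots,a_m)\in\C^*\times\C^m$. The
expansion of $F$ at $\ba$ is
\[
 F_\ba(t,u)=F\bigl(y(1+t),\,(a_i+\log(1+t)+u_i)_{i=1}^m\bigr)
 \in\C[[t,u_1,\ldots,u_m]].
\]
Give $t^su^\beta$ the weight $w_0s+\wa\beta$, and let $\ord_\ba F$ be the
least weight of a monomial of $F_\ba$, or $+\infty$ if there is none. Orders
add under multiplication. For $F\in\C[Y]$, the order is $w_0$ times the
multiplicity of $y$ as a root of $F$.

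We use the commuting derivations
\[
 D_0=Y\partial_Y+\sum_{i=1}^m\partial_{X_i},\qquad
 D_i=\partial_{X_i}\quad(1\leq i\leq m).
\]
They act on expansions as $(1+t)\partial_t$ and $\partial_{u_i}$, so $D_i$
lowers $\ord_\ba$ by at most $w_i$ for $0\leq i\leq m$. None of them raises
$\deg_Y$ or $\deg_w$. For $i\geq1$, $D_i$ lowers $\deg_w$ by at least $w_i$.

\begin{theorem}[Zero estimate]\label{thm:zero}
Let $H>0$, let $L\geq0$ be an integer, and let $\tau,\varepsilon\in(0,1)$,
where
\begin{equation}\label{eq:separation}
 \sum_{i=1}^m\frac{w_{i-1}}{w_i}\leq\varepsilon.
\end{equation}
Let $P\in\C[Y,X_1,\ldots,X_m]$ be nonzero, with $\deg_YP\leq L$ and
$\deg_wP\leq H$. If $P$ has order at least $(\tau+2\varepsilon)H$ at $K$
centres with distinct $Y$-coordinates, then
\[
 \varepsilon K\tau^mH\leq w_0L.
\]
\end{theorem}

The proof occupies the rest of this section. Note that
\eqref{eq:separation} implies $w_0<w_1<\cdots<w_m$. Let $\F$ be the finite
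set of polynomials
\[
 X^\lambda D^\gamma P,\qquad
 \gamma=(\gamma_0,\ldots,\gamma_m)\in\N^{m+1},\quad
 \sum_{i=0}^mw_i\gamma_i\leq\varepsilon H,\quad
 0\leq\lambda_i\leq\gamma_i\ \ (1\leq i\leq m).
\]
For every $F\in\F$ and each of the $K$ centres $\ba$,
\begin{equation}\label{eq:family}
 \deg_YF\leq L,\qquad\deg_wF\leq H,\qquad
 \ord_\ba F\geq(\tau+\varepsilon)H.
\end{equation}
We regard the members of $\F$ as polynomials in $X_1,\ldots,X_m$ over the
field $k=\C(Y)$.

\subsection{The derivatives along an arc}
Let $\bar k$ be an algebraic closure of $k$. The derivation
$\delta=Y\,d/dY$ extends uniquely to $\bar k$, and
\begin{equation}\label{eq:nolog}
 \delta f\ne1\qquad(f\in\bar k).
\end{equation}
Indeed, if $\delta f=1$, then by uniqueness the same holds for every
conjugate of $f$ over $k$. The mean of the conjugates is then a rational
function with derivative $1/Y$. But the derivative of a rational function
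has no simple pole.

Let $\Omega=\bar k((\zeta))$ be the field of formal Laurent series. For a
series $f$ whose lowest term has degree $n$, put $|f|=2^{-n}$; this is an
ultrametric absolute value. Extend $\delta$ to a derivation of $\Omega$ by
applying it to each coefficient. Then $|\delta f|\leq|f|$.

\begin{lemma}[The derivatives are not all small]\label{lem:arc}
For every $x\in\Omega^m$, some $F\in\F$ satisfies $|F(x)|\geq1$.
\end{lemma}

\begin{proof}
Put $v_0=1$ and $v_i=\delta x_i-1$ for $1\leq i\leq m$. By
\eqref{eq:nolog}, the coefficient of $\zeta^0$ in $v_i$ is nonzero. Hence
\begin{equation}\label{eq:v}
 1\leq|v_i|\leq\max(1,|x_i|)\qquad(1\leq i\leq m).
\end{equation}
For $F\in k[X_1,\ldots,X_m]$, the chain rule reads
$\delta(F(x))=\sum_{l=0}^mv_l\,(D_lF)(x)$. Put
$c_\gamma=v^\gamma\,(D^\gamma P)(x)$ for $\gamma\in\N^{m+1}$, and let
$\be_0,\ldots,\be_m$ be the unit vectors. Then
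\[
 \Bigl|\sum_{l=0}^mc_{\gamma+\be_l}\Bigr|
 =\bigl|v^\gamma\,\delta\bigl((D^\gamma P)(x)\bigr)\bigr|\leq|c_\gamma|.
\]
Call $\gamma$ \emph{large} if $|c_\gamma|\geq1$. The last inequality at
$\gamma-\be_i$ and the ultrametric inequality give an exchange rule:
\begin{quote}
If $\gamma$ is large and $\gamma_i>0$, then $\gamma-\be_i$ is large, or
$\gamma-\be_i+\be_l$ is large for some $l\ne i$.
\end{quote}

Choose a monomial $Y^hX^\alpha$ of $P$ with $\wa\alpha$ maximal, and start
from $\gamma=(0,\alpha)$. This vector is large by \eqref{eq:v}, because
$D^\gamma P$ is a nonzero element of $k$. For $i=1,\ldots,m$ in turn, apply
the exchange rule at the index $i$ until $\gamma_i=0$.

A large vector has $D^\gamma P\ne0$, and so $\gamma_i\leq H/w_i$ for
$i\geq1$. Thus stage $i$ takes at most $H/w_i$ moves. Each of them raises
$\sum_{l<i}w_l\gamma_l$ by at most $w_{i-1}$. At the end of the stage, this
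sum equals $\sum_{l\leq i}w_l\gamma_l$, which is the sum considered at the
next stage. Since $\gamma_0=0$ at the start, we finish with a large vector
satisfying
\[
 \sum_{l=0}^mw_l\gamma_l\leq\sum_{i=1}^m\frac H{w_i}\,w_{i-1}
 \leq\varepsilon H.
\]
Take $\lambda_i=\gamma_i$ if $|x_i|>1$, and $\lambda_i=0$ otherwise. Then
$F=X^\lambda D^\gamma P$ belongs to $\F$, and \eqref{eq:v} gives
$|F(x)|\geq|c_\gamma|\geq1$.
\end{proof}

The next step is the usual argument behind the valuative criterion for
integral dependence.

\begin{lemma}[A relation among the derivatives]\label{lem:relation}
There is an integer $n_0$ such that $1$ is a $k$-linear combination of
products of between $1$ and $n_0$ members of $\F$, repetitions being
allowed.
\end{lemma}

\begin{proof}
Let $\varphi\colon\mathbb A^m\to\mathbb A^{\F}$ be the map over $\bar k$
whose coordinates are the members of $\F$. Suppose that $0$ lies in the
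Zariski closure of its image. Let $Z$ be the closure of its graph in
$\mathbb P^m\times\mathbb A^{\F}$. This variety is irreducible, and the
graph is open in it. By (F2), some point $z\in Z$ lies over $0$. By (F3),
some irreducible curve in $Z$ passes through $z$ and meets the graph.
On the normalization of this curve, expand the rational functions
$X_1,\ldots,X_m$ in a local parameter $\zeta$ at a point over $z$. We obtain
$x\in\Omega^m$ with $|F(x)|<1$ for all $F\in\F$, contrary to
Lemma~\ref{lem:arc}.

Hence some polynomial over $\bar k$ with constant term $1$ vanishes on the
image of $\varphi$. This expresses $1$ as a $\bar k$-linear combination of
nonempty products of members of $\F$. These products have coefficients in
$k$, so by linear algebra the combination can be taken over $k$.
\end{proof}

\subsection{The passage to one variable}
\begin{proof}[Proof of Theorem~\ref{thm:zero}]
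Let $V_n$ be the $k$-span of the products of at most $n$ members of $\F$,
including the empty product $1$. Its dimension $\rho(n)$ is positive and
nondecreasing. It is $O(n^m)$, because $\deg_w\leq nH$ on $V_n$. It follows
that
\begin{equation}\label{eq:growth}
 \liminf_{n\to\infty}\frac{\rho(n)}{\rho(\lfloor\tau n\rfloor)}
 \leq\tau^{-m}.
\end{equation}
Indeed, suppose that the ratio exceeds some $C>\tau^{-m}$ for all
$n\geq n_1\geq1$. The sequence defined by $n_{l+1}=\lceil n_l/\tau\rceil$
then satisfies $n_l=O(\tau^{-l})$ and $\rho(n_l)\geq C^{l-1}$, which
contradicts $\rho(n)=O(n^m)$.

Fix $n>n_0$, and write $\rho=\rho(n)$ and
$\rho'=\rho(\lfloor\tau n\rfloor)$. Multiplying by the relation of
Lemma~\ref{lem:relation} expresses any product of at most $n-n_0$ members of
$\F$ in terms of longer products, still of length at most $n$. Hence $V_n$
has a basis $G_1,\ldots,G_\rho$ consisting of products of length between
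$n-n_0$ and $n$. By \eqref{eq:family}, at each centre $\ba$,
\begin{equation}\label{eq:basis}
 \deg_YG_l\leq nL,\qquad\ord_\ba G_l\geq(n-n_0)(\tau+\varepsilon)H.
\end{equation}

We look for $G=\sum_lg_lG_l$ with $\deg_wG\leq\tau nH$. Equating to zero the
coefficients of the $X^\alpha$ with $\wa\alpha>\tau nH$ gives a homogeneous
linear system for $(g_l)\in k^\rho$. Its coefficients are polynomials in $Y$
of degree at most $nL$. Every element of $V_{\lfloor\tau n\rfloor}$ gives a
solution, so some set of at most $\rho-\rho'$ equations implies all the
others. Put $d=\lfloor nL\rho/\rho'\rfloor\geq nL$, and let the $g_l$ be
polynomials in $Y$ of degree at most $d-nL$. Over $\C$, we now have
$\rho(d+1-nL)$ unknowns and at most $(\rho-\rho')(d+1)$ equations. Since
$\rho'(d+1)>\rho nL$, there is a nonzero solution. As the $G_l$ are
independent over $k$, the resulting $G$ is nonzero. It has $\deg_YG\leq d$,
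and it inherits the order bound in \eqref{eq:basis}.

Choose a monomial $Y^hX^\alpha$ of $G$ with $\wa\alpha$ maximal. Then
$\partial_X^\alpha G$ is a nonzero polynomial in $Y$ alone, of degree at
most $d$. Its order at each centre is at least
$(n-n_0)(\tau+\varepsilon)H-\tau nH$. Counting its zeros at the $K$ distinct
$Y$-coordinates gives
\[
 K\bigl(n\varepsilon-n_0(\tau+\varepsilon)\bigr)H\leq w_0d
 \leq w_0nL\,\frac{\rho(n)}{\rho(\lfloor\tau n\rfloor)}.
\]
Divide by $n$ and apply \eqref{eq:growth}.
\end{proof}

\part{Proof of the main theorem}\label{part:main}
\section{Choice of parameters}\label{sec:parameters}
Put $\xi=\log r$, and let $b\geq1$ be the denominator of $r$. Assume that
\begin{equation}\label{eq:assumption}
 |\xi-p/q|\leq q^{-\nu}
\end{equation}
has integer solutions with $q$ arbitrarily large.

\subsection{The exponents and the dimension}
Fix $\kappa$ with $2<\kappa<\nu$, and then $A$ with $1/(\kappa-1)<A<1$.
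Since
\[
 \kappa A-1-(\kappa-1)A^2=(1-A)\bigl((\kappa-1)A-1\bigr)>0,
\]
we can choose $\tau>A^2$ and $\varepsilon>0$ such that
$\theta=\tau+2\varepsilon$ satisfies
\begin{equation}\label{eq:gap}
 1+(\kappa-1)\theta+7\varepsilon<\kappa A.
\end{equation}
This forces $\theta<1$, and hence $\tau,\varepsilon<1$. Fix
$w_0\geq\max(3,1/\varepsilon)$ with $\kappa(1+3/w_0)<\nu$, and put
\[
 \eta=\frac{\varepsilon}{3|\xi|+3+\log b}.
\]
Because $\tau>A^2$, there is a number $B$ with $\tau^{-1/2}<B<1/A$. For
$K=\lfloor B^m\rfloor$ we have $KA^m\to0$ and $K^2\tau^m\to\infty$ as
$m\to\infty$. Fix $m$ and $K$ such that
\begin{equation}\label{eq:dimension}
 \kappa^2KA^m<\varepsilon\eta,\qquad
 \varepsilon K^2\tau^m>w_0\eta,
\end{equation}
and put $R=K(|\xi|+1)$.

\subsection{The approximations and the degrees}
For solutions $p_i/q_i$ of \eqref{eq:assumption}, $1\leq i\leq m$, define
\begin{equation}\label{eq:Q}
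 T_i=\left\lfloor\frac{2\log q_i}{w_0}\right\rfloor,\qquad
 Q_i=q_i\lcm(1,\ldots,T_i),\qquad w_i=\log Q_i.
\end{equation}
By (F1), $q_i\leq Q_i\leq q_i^{1+3/w_0}\leq q_i^2$. In particular,
\begin{equation}\label{eq:tail}
 w_0(T_i+1)>w_i.
\end{equation}
Choose $q_1,\ldots,q_m$ one after another, so large that
\eqref{eq:separation} holds and
\begin{equation}\label{eq:approx}
 eR+1\leq Q_i^\varepsilon,\qquad
 K\,|\xi-p_i/q_i|\leq\tfrac12Q_i^{-\kappa}.
\end{equation}
The last condition can be met because $\kappa(1+3/w_0)<\nu$.

Finally, let $H$ be large in terms of all these data, and put
$L=\lfloor\eta H/K\rfloor$. By the definition of $\eta$,
\begin{equation}\label{eq:L}
 e^{eRL}\leq e^{\varepsilon H},\qquad b^{KL}\leq e^{\varepsilon H}.
\end{equation}

\section{An auxiliary polynomial and its upper bound}\label{sec:auxiliary}
\begin{proposition}[Smallness near the exponential curve]\label{prop:small}
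For all large $H$, there is a nonzero $P\in\Z[Y,Q_1X_1,\ldots,Q_mX_m]$ with
$\deg_YP\leq L$ and $\deg_wP\leq H$ such that the function
$\Phi(z,u)=P(e^z,z+u_1,\ldots,z+u_m)$ satisfies
\begin{equation}\label{eq:small}
 |\Phi(z,u)|\leq e^{(1+5\varepsilon-\kappa A)H}
 \qquad(|z|\leq R,\ |u_i|\leq Q_i^{-\kappa}).
\end{equation}
\end{proposition}

\begin{proof}
Let $n(T)$ be the number of $\alpha\in\N^m$ with $\wa\alpha\leq T$, so that
$n(T)\sim T^m/(m!\,w_1\cdots w_m)$ as $T\to\infty$. There are $N=(L+1)n(H)$
monomials $Y^h\prod_i(Q_iX_i)^{\alpha_i}$ with $h\leq L$ and
$\wa\alpha\leq H$. By \eqref{eq:approx} and \eqref{eq:L}, on the polydisc
$|z|\leq eR$, $|u_i|\leq1$ we have
\[
 \Bigl|e^{hz}\prod_i\bigl(Q_i(z+u_i)\bigr)^{\alpha_i}\Bigr|
 \leq e^{\varepsilon H}e^{(1+\varepsilon)\wa\alpha}
 \leq e^{(1+2\varepsilon)H}.
\]
Let $P$ be a combination of these monomials with integer coefficients of
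modulus at most $e^{\varepsilon H}$. For large $H$ we have
$N\leq e^{\varepsilon H}$, so $|\Phi|\leq U:=e^{(1+4\varepsilon)H}$ on that
polydisc. By Cauchy's inequality, the real coefficients in
\[
 \Phi(z,u)=\sum_{\wa\lambda\leq H}\ \sum_{d\geq0}
 \phi_{d,\lambda}\Bigl(\frac z{eR}\Bigr)^du^\lambda
\]
lie in $[-U,U]$.

Call $(d,\lambda)$ \emph{low} if $d+\kappa\wa\lambda\leq\kappa AH$. For
large $H$, the number $M$ of low pairs is at most $\kappa H\,n(AH)$. By
\eqref{eq:dimension},
\[
 \frac MN\leq\frac{\kappa K\,n(AH)}{\eta\,n(H)}
 \longrightarrow\frac{\kappa KA^m}\eta<\frac\varepsilon\kappa,
\]
so we may assume $\kappa M\leq\varepsilon N$. Cover $[-U,U]$ by at most
$e^{\kappa H}$ intervals of length $Ue^{-\kappa AH}$. There are more than
$e^{\varepsilon HN}\geq(e^{\kappa H})^M$ combinations with integer
coefficients in $[0,e^{\varepsilon H}]$. Hence, for two of them, the values
of $\phi_{d,\lambda}$ share an interval for every low pair.

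Let $P$ be their difference. It has $|\phi_{d,\lambda}|\leq U$ for all
pairs, and $|\phi_{d,\lambda}|\leq Ue^{-\kappa AH}$ for the low ones. On the
polydisc in \eqref{eq:small}, the factor multiplying $\phi_{d,\lambda}$ has
modulus at most $e^{-d-\kappa\wa\lambda}$. For each $\lambda$, the sum of
these bounds over the pairs that are not low is a geometric series, at most
$2e^{-\kappa AH}$. Therefore
\[
 |\Phi(z,u)|\leq\bigl(M+2n(H)\bigr)Ue^{-\kappa AH}
\]
there. This gives \eqref{eq:small}, since $M+2n(H)\leq e^{\varepsilon H}$
for large $H$.
\end{proof}

\section{Vanishing at the rational centres}\label{sec:vanishing}
\begin{proposition}[High order at each centre]\label{prop:vanishing}
The polynomial $P$ of Proposition~\ref{prop:small} has order at least
$\theta H$ at each of the centres
\[
 \ba_j=(r^j,\,jp_1/q_1,\ldots,jp_m/q_m),\qquad0\leq j<K.
\]
\end{proposition}

\begin{proof}
Suppose not, and let $c\,t^su^\beta$ be a nonzero term of least weight in
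$P_{\ba_j}$, so that $w_0s+\wa\beta<\theta H$.

We first bound $c$ from below. Let $\ell_i(t)$ be the Taylor polynomial of
degree $T_i$ of $\log(1+t)$. The substitution
$u_i\mapsto u_i+\ell_i(t)-\log(1+t)$ turns $P_{\ba_j}$ into
\[
 \widetilde P(t,u)
 =P\bigl(r^j(1+t),\,(jp_i/q_i+\ell_i(t)+u_i)_{i=1}^m\bigr).
\]
By \eqref{eq:tail}, it adds to $u_i$ only terms of weight greater than
$w_i$. It therefore preserves the terms of least weight, and $c$ is also the
coefficient of $t^su^\beta$ in $\widetilde P$. By \eqref{eq:Q}, the
polynomial $Q_i(jp_i/q_i+\ell_i(t))$ lies in $\Z[t]$. Hence
$b^{KL}\widetilde P\in\Z[t,Q_1u_1,\ldots,Q_mu_m]$, and $b^{KL}c$ is a nonzero
integer multiple of $\prod_iQ_i^{\beta_i}=e^{\wa\beta}$. By \eqref{eq:L},
\begin{equation}\label{eq:lower}
 |c|\geq e^{\wa\beta-\varepsilon H}.
\end{equation}

For an upper bound, use $e^{j\xi}=r^j$ to write
\[
 P_{\ba_j}(t,u)
 =\Phi\bigl(j\xi+\log(1+t),\,(j(p_i/q_i-\xi)+u_i)_{i=1}^m\bigr).
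\]
If $|t|\leq1/2$ and $|u_i|\leq Q_i^{-\kappa}/2$, the argument of $\Phi$ lies
in the polydisc of \eqref{eq:small}, by \eqref{eq:approx} and the definition
of $R$. Also $s+\sum_i\beta_i\leq H/w_0\leq\varepsilon H$. Cauchy's
inequality now gives
\begin{equation}\label{eq:upper}
 |c|\leq2^{s+\sum_i\beta_i}\,e^{\kappa\wa\beta}\,
 e^{(1+5\varepsilon-\kappa A)H}
 \leq e^{\kappa\wa\beta+(1+6\varepsilon-\kappa A)H}.
\end{equation}
Since $\wa\beta<\theta H$, the bounds \eqref{eq:lower} and \eqref{eq:upper}
imply $\kappa A<1+(\kappa-1)\theta+7\varepsilon$. This contradicts
\eqref{eq:gap}.
\end{proof}

\section{The contradiction}\label{sec:contradiction}
The numbers $r^j$ are distinct, since $r>0$ and $r\ne1$. By
Proposition~\ref{prop:vanishing}, Theorem~\ref{thm:zero} applies to $P$ and
the centres $\ba_0,\ldots,\ba_{K-1}$. It gives
\[
 \varepsilon K\tau^mH\leq w_0L\leq\frac{w_0\eta H}K,
\]
against the second inequality in \eqref{eq:dimension}. Hence the
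denominators in \eqref{eq:assumption} are bounded, which is the inequality
of Theorem~\ref{thm:main}.

We never assumed that the fractions were reduced. A rational $\xi$ would
satisfy \eqref{eq:assumption} for every multiple $q$ of its denominator, so
$\xi$ is irrational. Each $q$ admits only finitely many $p$ in
\eqref{eq:assumption}, so $\mu(\xi)\leq\nu$ for every $\nu>2$. With
Dirichlet's theorem, this gives $\mu(\xi)=2$. \qed

\part{Consequences}\label{part:consequences}
\section{Rational combinations of logarithms}
As observed in \cite{ljz}, the theorem extends at once to rational
combinations.

\begin{corollary}
Let $x=c_0+\sum_{l=1}^nc_l\log r_l$, with $c_l\in\Q$ and $r_l\in\Q_{>0}$.
If $x\ne c_0$, then $\mu(x)=2$.
\end{corollary}

\begin{proof}
Let $S\geq1$ be a common denominator of the $c_l$. Then $Sx=Sc_0+\log r$
for a positive rational $r\ne1$, and
$S\,|x-p/q|=|\log r-(Sp-Sc_0q)/q|$. Apply Theorem~\ref{thm:main} with each
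$\nu>2$.
\end{proof}

\section{Scope of the argument}
The exponent $2$ comes from two competing requirements in
\eqref{eq:dimension}. The box principle needs $KA^m$ to be small, and the
zero estimate needs $K^2\tau^m$ to be large. Both can be arranged when
$\tau>A^2$, and this is compatible with \eqref{eq:gap} for some $A\in(0,1)$
exactly when $\kappa>2$.

As in \cite{ljz}, the threshold $q_*(r,\nu)$ is ineffective, because the
contradiction requires $m$ exceptional fractions. We do not reprove the
interpolation theorems of \cite{openai,ljz}. Nor does the argument as
written cover $\pi$: the centres used in \cite{openai} all have $Y=1$,
whereas the last step in the proof of Theorem~\ref{thm:zero} counts zeros at
distinct values of $Y$.

\begin{thebibliography}{99}
\bibitem{baker} A. Baker, \emph{Approximations to the logarithms of certain
rational numbers}, Acta Arith. \textbf{10} (1964), 315--323.

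\bibitem{chud} G. V. Chudnovsky, \emph{Irrationality exponents of
logarithmic numbers: Values, quotients, and graded approximation},
arXiv:2610.28079 (2026).

\bibitem{chudchud} G. V. Chudnovsky and D. V. Chudnovsky, \emph{Linear forms
in logarithms of algebraic numbers and the rank of conjugate tuples},
arXiv:2611.39117 (2026).

\bibitem{dyson} F. J. Dyson, \emph{The approximation to algebraic numbers by
rationals}, Acta Math. \textbf{79} (1947), 225--240.

\bibitem{ev} H. Esnault and E. Viehweg, \emph{Dyson's lemma for polynomials
in several variables (and the theorem of Roth)}, Invent. Math. \textbf{78}
(1984), 445--490.

\bibitem{faltings} G. Faltings, \emph{Diophantine approximation on abelian
varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

\bibitem{hanson} D. Hanson, \emph{On the product of the primes}, Canad.
Math. Bull. \textbf{15} (1972), 33--37.

\bibitem{ljz} J. Liu, K. Jiang and P. Zhang, \emph{Irrationality exponents
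of logarithms of positive rational numbers}, arXiv:2610.10192 (2026).

\bibitem{mahler} K. Mahler, \emph{On the approximation of logarithms of
algebraic numbers}, Philos. Trans. Roy. Soc. London Ser. A \textbf{245}
(1953), 371--398.

\bibitem{marcovecchio} R. Marcovecchio, \emph{The Rhin--Viola method for
$\log2$}, Acta Arith. \textbf{139} (2009), 147--184.

\bibitem{mumford} D. Mumford, \emph{Abelian Varieties}, Oxford University
Press, 1970.

\bibitem{nakamaye} M. Nakamaye, \emph{Dyson's lemma and a product theorem},
Invent. Math. \textbf{121} (1995), 355--377.

\bibitem{openai} OpenAI, \emph{The irrationality exponent of $\pi$ is $2$},
preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986),
355--383.

\bibitem{roth} K. F. Roth, \emph{Rational approximations to algebraic
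numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem{shafarevich} I. R. Shafarevich, \emph{Basic Algebraic Geometry 1},
3rd ed., Springer, 2013.

\bibitem{wald81} M. Waldschmidt, \emph{Transcendance et exponentielles en
plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{waldsurvey} M. Waldschmidt, \emph{Auxiliary functions in
transcendence proofs}, arXiv:0908.4024 (2009).

\bibitem{yu} Y.-K. Yu, \emph{Ridout's theorem for $\pi$}, arXiv:2612.11441
(2026).
\end{thebibliography}
\end{document}
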